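\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\cd}{\mathcal D}
\newcommand{\cg}{\mathcal G}
\newcommand{\cm}{\mathcal M}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\dq}{\mathscr Q}
\newcommand{\ls}{\lesssim}
\newcommand{\loc}{{\rm loc}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Exact characterizations of local Hardy spaces]{The exact range of the
maximal function and atomic characterizations of local Hardy spaces, with
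applications to weighted Orlicz-Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{local Hardy space, ball quasi-Banach function space, weighted
Orlicz-Hardy space, atom, local grand maximal function, doubling weight}
\subjclass[2020]{Primary 42B30; Secondary 42B25, 42B35, 46E30}

\begin{abstract}
Let $X$ be any ball quasi-Banach function space on $\rn$; no maximal inequality
is assumed. We attach to $X$ two indices, $\alpha_X$ and $\beta_X$. For $N\ge1$,
the local grand maximal function of order $N$ and the local vertical maximal
function have equivalent quasi-norms in $X$ if and only if $N>\beta_X$. For
$q\in(1,\infty]$ and $s\ge0$, the local Hardy space defined by the former
coincides with the space generated by $L^q$-atoms with vanishing moments up to
order $s$ if and only if $\min\{N,s+1\}>\beta_X$ and either $q=\infty$ or
$q\alpha_X>1$. For the weighted local Orlicz-Hardy spaces of D.~Yang and S.~Yang,
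it follows that the maximal function characterization and the characterization by
bounded atoms hold, for large $N$ and $s$, precisely when the weight is locally
doubling. We also determine all the admissible $N$ and $s$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Most uses of the local Hardy spaces of Goldberg \cite{Go} rest on two theorems:
the space does not depend on the maximal function that defines it, and its
elements are sums of atoms. Bui \cite{Bui} extended the theory to Muckenhoupt
weights. For the larger class $A^\loc_\infty(\rn)$, the first theorem is due to
Rychkov \cite{Ry} and the second to Tang \cite{Ta}. D.~Yang and S.~Yang
\cite[Theorems 3.14 and 5.6]{YY} proved both over the weighted Orlicz space
$L^\Phi_\omega(\rn)$, where $\Phi$ is concave with strictly critical lower type
$p_\Phi$, and $\omega\in A^\loc_\infty(\rn)$ has critical index $q_\omega$. They
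identified the space $h^\Phi_{\omega,N}(\rn)$, defined by the local grand maximal
function $\cg_N$ of order $N$, with the space $h^{\rho,q,s}_\omega(\rn)$ generated
by $L^q_\omega$-atoms with vanishing moments up to order $s$, provided that
\begin{equation}\label{old}
q>q_\omega,\qquad N>s\ge\lfloor n(q_\omega/p_\Phi-1)\rfloor,\qquad
N\ge N_{\Phi,\omega}.
\end{equation}
Here $N_{\Phi,\omega}$ is an integer larger than $2nq_\omega/p_\Phi$.

These results were later extended to Musielak-Orlicz spaces \cite{YY2} and to
weighted variable Lebesgue spaces \cite{INNS}, still with local Muckenhoupt
weights. The most general setting is that of the ball quasi-Banach function spaces
$X$ of Sawano, Ho, Yang and Yang \cite{SHYY}. There the atomic characterization of
the local Hardy space was obtained by Wang, Yang and Yang \cite{WYY} and by Chen
and Tan \cite{CT}. They assume a Fefferman-Stein vector-valued inequality, that a
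convexification of $X$ is a Banach space, and that a powered Hardy-Littlewood
maximal operator is bounded on its associate space. In another direction, doubling
is known to suffice for much of the theory over weighted Lebesgue spaces; see
Str\"omberg and Torchinsky \cite{ST} for $\rn$ and Miyachi \cite{Mi} for domains.
The hypotheses in all these theorems are sufficient conditions. We know of no
earlier result that says exactly when the two theorems hold.

This paper gives such a result for every ball quasi-Banach function space $X$. The
main tool is a sequence of maximal operators $\cm_k$, obtained from the local
Hardy-Littlewood operator as follows: before averaging a function over a cube, one
replaces it by its infimum on each of the $2^{kn}$ congruent subcubes. The
exponential growth rate of their norms on $X$ is an index $\beta_X\in[0,\infty]$.
A second index, $\alpha_X$, measures how much is gained in $X$ when cubes are
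replaced by small subsets. Let $\psi^+$ be the vertical maximal function of a bump
function $\psi$, and let $h_{X,N}$ and $h^{q,s}_X$ be the maximal and the atomic
local Hardy spaces over $X$. Our main result, Theorem \ref{main}, says that, for
all $N\ge1$, $s\ge0$ and $q\in(1,\infty]$,
\begin{align*}
\|\cg_Nf\|_X\sim\|\psi^+f\|_X\ \text{ for all }f
&\iff N>\beta_X,\\
h^{q,s}_X=h_{X,N}
&\iff \min\{N,s+1\}>\beta_X\ \text{ and }\ (q=\infty\ \text{or}\ q\alpha_X>1).
\end{align*}
In particular, the endpoints $N=\beta_X$, $s+1=\beta_X$ and $q=1/\alpha_X$ fail in
every $X$.

For $X=L^\Phi_\omega(\rn)$, the index $\beta_X$ is finite if and only if $\omega$
is locally doubling. For bounded atoms, this condition therefore replaces
$\omega\in A^\loc_\infty(\rn)$ in \cite{YY}, and it cannot be weakened. The range
\eqref{old} improves even for Muckenhoupt weights. If $n=3$, $\omega(x)=|x_1|$ and
$\Phi(t)=t^{1/2}$, then \eqref{old} requires $s\ge9$ and $N\ge25$, whereas for
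every $q>q_\omega$ the exact range is $s\ge5$ and $N\ge6$.

The paper is arranged as follows. Section \ref{s2} defines the indices. Their role
is like that of the Boyd index in the Lorentz-Shimogaki theorem and in its
extension by Lerner and P\'erez \cite{LP}, and the idea of improving an inequality
by iterating it comes from that circle of results. Section \ref{s3} proves the
maximal function characterizations. It uses a variant of Rychkov's reproducing
formula and a mean value inequality in the spirit of \cite[Chapter V]{ST}, with
infima in place of integral means; infimum maximal functions also occur in
\cite{BCYY}. Section \ref{s4} proves the atomic characterization. The
decomposition there follows the method of Calder\'on \cite{Ca}, in a form close to
that of Dekel, Kerkyacharian, Kyriazis and Petrushev \cite{DKKP}. Section
\ref{s5} shows that all the conditions are necessary, and Section \ref{s6} treats
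weighted Orlicz spaces. We do not discuss duality or pseudo-differential
operators.

We close with notation. Let $\nn=\{1,2,\dots\}$ and $\zz_+=\nn\cup\{0\}$. We write
$A\ls B$ for $A\le CB$, with $C$ independent of the functions, points, cubes and
scales involved, and $A\sim B$ for $A\ls B\ls A$. Cubes have sides parallel to the
axes, $\ell(Q)$ is the sidelength of $Q$, and $W(x,r)=x+[-r,r]^n$. We write
$\av gQ$ for the mean of $g$ over $Q$ and $\inf_Qg$ for its \emph{essential}
infimum. The set $\dq_k(Q)$ consists of the $2^{kn}$ congruent subcubes of $Q$;
as $k$ varies, these are the dyadic subcubes of $Q$. For $k\in\zz_+$, $\dq_k$ is
the set of half-open dyadic cubes of sidelength $2^{-k}$, said to be of
\emph{generation} $k$, and $\dq=\bigcup_{k\ge0}\dq_k$. Finally,
$\cd=C_c^\infty(\rn)$, $\varphi_{(t)}=t^{-n}\varphi(\cdot/t)$ for $t>0$, and
$\varphi_k=\varphi_{(2^{-k})}$ for $k\in\zz$.

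\section{Preliminaries}\label{s2}

This section defines the two indices and reduces the first of them to dyadic
operators.

\subsection{Function spaces and their indices}

Throughout, $X$ is a \emph{ball quasi-Banach function space} \cite{SHYY}. This
means that $X$ is a quasi-Banach space of measurable functions on $\rn$, taken
modulo null sets, which contains the characteristic function of every ball and in
which $|g|\le|h|$ implies $\|g\|_X\le\|h\|_X$, and $0\le g_m\uparrow g$ implies
$\|g_m\|_X\uparrow\|g\|_X$ (the Fatou property). We put $\|g\|_X=\infty$ if
$g\notin X$, and $\|T\|=\sup\{\|Tg\|_X:\|g\|_X\le1\}$ for a positively homogeneous
operator $T$. By the Aoki-Rolewicz theorem \cite[Exercise 1.4.6]{Gr} and the Fatou
property, there is $\nu\in(0,1]$ such that
\begin{equation}\label{AR}
\Big\|\sum_k|g_k|\Big\|_X^\nu\le4\sum_k\|g_k\|_X^\nu .
\end{equation}

\begin{definition}
(i) For $k\in\nn$, let
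$$\cm_kg(x)=\sup_{Q\ni x}\,2^{-kn}\sum_{P\in\dq_k(Q)}\inf_P|g|,\qquad
\beta_X=\lim_{k\to\infty}\frac{\log_2\|\cm_k\|}{k}\in[0,\infty],$$
where $Q$ runs over the open cubes with $\ell(Q)\le1$.

(ii) For $\delta\in(0,1]$, let $\tau(\delta)$ be the least constant such that
$$\Big\|\sum_\mu\lambda_\mu\chi_{Z_\mu}\Big\|_X\le\tau(\delta)
\Big\|\sum_\mu\lambda_\mu\chi_{Q_\mu}\Big\|_X$$
for all countable families of numbers $\lambda_\mu\ge0$, cubes $Q_\mu$ with
$\ell(Q_\mu)\le1$, and measurable sets $Z_\mu\subset Q_\mu$ with
$|Z_\mu|\le\delta|Q_\mu|$. Let
$\alpha_X=\sup\{a\ge0:\ \sup_\delta\delta^{-a}\tau(\delta)<\infty\}$.
\end{definition}

The limit in (i) exists because $\|\cm_k\|\ge1$, $\cm_kg\le\cm_{k+1}g$ and
$\cm_{k+l}g\le\cm_k\cm_lg$. It is finite if and only if $\cm_1$ is bounded.

\begin{remark}\label{rem:M}
Let $M^\loc$ be the Hardy-Littlewood maximal operator over cubes with
$\ell(Q)\le1$, and let $r\in(0,1]$. Since $\ell^r\subset\ell^1$, we have
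$\cm_kg\le2^{kn(1/r-1)}[M^\loc(|g|^r)]^{1/r}$. Hence $\beta_X\le n(1/r-1)$ whenever
$g\mapsto[M^\loc(|g|^r)]^{1/r}$ is bounded on $X$.
\end{remark}

\subsection{Dyadic operators}

For $k\in\zz_+$, put
$$E_kg=\sum_{P\in\dq_k}\Big(\inf_P|g|\Big)\chi_P,\qquad
M_kg=\sup_{j\ge0}\sup_{Q\in\dq_j}\av{E_{j+k}g}Q\,\chi_Q,\qquad
Sg=\sup_{P\in\dq}\Big(\inf_P|g|\Big)\chi_{3P}.$$
Then $E_kg\le E_{k+1}g\le|g|$ almost everywhere, and $M_1g\le Sg$. As
$M_lg\ge\av{E_{j+k+l}g}P$ on each $P\in\dq_{j+k}$, we have
\begin{equation}\label{sub}
\av{E_{j+k}M_lg}Q\ge\av{E_{j+k+l}g}Q\qquad(Q\in\dq_j),
\end{equation}
and so $M_{k+l}g\le M_kM_lg$. Also $S^mg\ge\inf_P|g|$ on $(2m+1)P$ for $P\in\dq$.
Therefore, if $m\ge D>0$ and $j,k\in\zz_+$, then
\begin{equation}\label{win}
\sup_{W(x,D2^{-j})}E_jg\le S^mg(x),\qquad
2^{jn}\int_{W(x,D2^{-j})}E_{j+k}g\le(2m+1)^nS^mM_kg(x).
\end{equation}

\begin{lemma}\label{lem:beta}
The index $\beta_X$ is finite if and only if $S$ is bounded on $X$. In that case
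$$\beta_X=\lim_{k\to\infty}k^{-1}\log_2\|M_k\|=\inf_{k\ge1}k^{-1}\log_2\|M_k\|,$$
and, for all $\sigma>\beta_X$ and $m,m'\in\zz_+$, the operator
$g\mapsto\sum_{l\ge0}2^{-l\sigma}S^mM_{l+m'}g$ is bounded on $X$.
\end{lemma}

\begin{proof}
If $\ell(P)\le1/2$, then $\cm_1g\ge2^{-n}\inf_P|g|$ almost everywhere on $3P$, and
hence $\cm_1\cm_1g\ge4^{-n}\inf_P|g|$ almost everywhere on $5P$. For a unit cube
$U$, the cubes $5P$ with $P\in\dq_1(U)$ cover $3U$. Thus $Sg\le4^n\cm_1\cm_1g$
almost everywhere.

Conversely, let $x\in Q$ and $2^{-j}\le\ell(Q)<2^{1-j}$. Up to a null set, each
$P\in\dq_k(Q)$ contains a cube of generation $j+k+1$. So \eqref{win} gives
$\cm_kg\ls S^2M_{k+1}g$. Since $M_kg\le\cm_kg$ almost everywhere and
$\|M_k\|\le\|S\|^k$, the first assertion and the limit formula follow. The limit
equals the infimum by submultiplicativity. The last assertion follows from
\eqref{AR}.
\end{proof}

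A \emph{step function} is a nonnegative function with bounded support that is
constant on the cubes of some generation. For any $g$, the step functions
$g_m=\min\{E_mg,m\}\chi_{[-m,m)^n}$ satisfy $g_m\le|g|$ and
$\inf_Pg_m\uparrow\inf_P|g|$ for every $P\in\dq$. So $\|S\|$ and $\|M_k\|$ can be
computed on step functions. We call a step function \emph{binary} if its nonzero
values are integer powers of $2$. Every step function $g$ has a binary majorant
$h\le2g$.

A family of pairs $(\lambda_\mu,Q_\mu)$ is \emph{$K$-lacunary} if, for all
$x\in\rn$ and $i\in\zz$, at most $K$ indices satisfy $x\in Q_\mu$ and
$2^i\le\lambda_\mu<2^{i+1}$. For such a family and every $r>0$,
\begin{equation}\label{lac}
\sum_\mu\lambda_\mu^r\chi_{Q_\mu}\le C(K,r)\sup_\mu\lambda_\mu^r\chi_{Q_\mu}.
\end{equation}
Let $h$ be a binary step function and $c\in\nn$. For $l\ge0$ and $P\in\dq_{cl}$,
let $\lambda_P$ be the value on $P$ of $E_{cl}h-E_{c(l-1)}h$, where $E_{-c}h=0$.
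We call these numbers the \emph{$c$-increments} of $h$. Only finitely many are
nonzero, and $\sum_P\lambda_P\chi_P=h$. The nonzero ones satisfy
$\frac12\inf_Ph\le\lambda_P\le\inf_Ph$, and they form a $2$-lacunary family.

\section{Local Hardy spaces and their maximal function characterizations}
\label{s3}

Here we show that the usual local maximal functions have equivalent quasi-norms as
soon as $N>\beta_X$.

\begin{definition}
Let $N\in\nn$ and $R>0$. Denote by $\cd_{N,R}$ the set of $\varphi\in\cd$ supported
in $\{|x|<R\}$ with $\|\partial^\gamma\varphi\|_\infty\le1$ for $|\gamma|\le N$.
For $f\in\cd'$, let
$$\cg_{N,R}f(x)=\sup|\varphi_{(t)}*f(x)|,\qquad
\widetilde\cg_{N,R}f(x)=\sup\sup_{|y-x|<t}|\varphi_{(t)}*f(y)|,$$
the outer suprema being over $\varphi\in\cd_{N,R}$ and $t\in(0,1]$. As in
\cite{YY}, we omit $R$ when $R=2^{3(10+n)}$. The \emph{local Hardy space}
$h_{X,N}$ consists of all $f\in\cd'$ with
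$\|f\|_{h_{X,N}}=\|\cg_Nf\|_X<\infty$. For $\psi\in\cd$ and $D>0$, let
$$\psi^+f(x)=\sup_{k\ge0}|\psi_k*f(x)|,\qquad
\psi^*_Df(x)=\sup_{k\ge0}\sup_{W(x,D2^{-k})}|\psi_k*f|.$$
\end{definition}

In this section, $\psi\in\cd$ is supported in $W(0,b)$ and $\int\psi\ne0$. The
first lemma is a variant of \cite[Theorem 1.6]{Ry}, in which the supports do not
depend on the number of vanishing moments.

\begin{lemma}\label{lem:rep}
For every $L\in\zz_+$ there are $\eta,\kappa\in\cd$, supported in $W(0,2b)$, such
that $\kappa$ has vanishing moments up to order $L$,
$\kappa_k*\psi_k=\eta_k*\psi_k-\eta_{k-1}*\psi_{k-1}$ for all $k$, and
\begin{equation}\label{rep}
f=\eta_j*\psi_j*f+\sum_{k>j}\kappa_k*\psi_k*f\quad\text{in }\cd'
\qquad(f\in\cd',\ j\in\zz_+).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the differential operator whose symbol is the Taylor
polynomial of degree $L$ of $1/\widehat\psi$ at $0$. Then $\theta=\mathcal P\psi$
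satisfies $\widehat\theta(\xi)=1+O(|\xi|^{L+1})$. Put $\eta=\mathcal P(\theta_1)$
and $\kappa=\mathcal P(\theta_1-\theta_{-1})$. Then
$\widehat\kappa(\xi)=O(|\xi|^{L+1})$,
$\eta_k*\psi_k=\theta_{k+1}*\theta_k$ and
$\kappa_k*\psi_k=(\theta_{k+1}-\theta_{k-1})*\theta_k$. So the series telescopes,
and $\theta_{k+1}*\theta_k*f\to f$.
\end{proof}

\begin{lemma}\label{lem:mean}
For every $A>0$ there is $m=m(A,\psi)\in\nn$ with the following property. Let
$f\in\cd'$, $x\in\rn$, $j\in\zz_+$ and $W=W(x,6b2^{-j})$. If
$\sup_{k\ge j}2^{-kA}\sup_W|\psi_k*f|<\infty$, then
$$|\psi_j*f(x)|\le2\sup_{k\ge j}2^{-(k-j)A}\sup_WE_{k+m}(\psi^+f).$$
\end{lemma}

\begin{proof}
Write $u_k=|\psi_k*f|$, and take $L>A$ in Lemma \ref{lem:rep}. We convolve
\eqref{rep}, started at $k+1$, with $\nabla\psi_k$. The kernels
$\nabla\psi_k*\eta_l$ ($l=k+1$) and $\nabla\psi_k*\kappa_l$ ($l>k+1$) are supported
in $W(0,2b2^{-k})$ and have $L^1$-norms $O(2^k2^{-(l-k)L})$. Hence
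$$|\nabla\psi_k*f(z)|\ls2^k\sum_{l>k}2^{-(l-k)L}\sup_{W(z,2b2^{-k})}u_l .$$
Let $2^{-m}\le b$. On the cube of generation $k+m$ containing $y$, we compare
$u_k(y)$ with the infimum of $u_k$. Since $u_k\le\psi^+f$, this gives
\begin{equation}\label{step}
u_k(y)\le E_{k+m}(\psi^+f)(y)+C2^{-m}\sum_{l>k}2^{-(l-k)L}
\sup_{W(y,3b2^{-k})}u_l,
\end{equation}
with $C$ independent of $m$. Let
$$\Gamma=\{(y,k):k\ge j,\ y\in W(x,6b(2^{-j}-2^{-k}))\},\qquad
U=\sup_{(y,k)\in\Gamma}2^{-(k-j)A}u_k(y).$$
By hypothesis, $U<\infty$. If $(y,k)\in\Gamma$, $l>k$ and $z\in W(y,3b2^{-k})$,
then $(z,l)\in\Gamma$. So \eqref{step} yields
$$U\le\sup_{(y,k)\in\Gamma}2^{-(k-j)A}E_{k+m}(\psi^+f)(y)+C'2^{-m}U.$$
Choose $m$ with $C'2^{-m}\le1/2$, and note that $(x,j)\in\Gamma$.
\end{proof}

\begin{proposition}\label{prop:nt}
Let $\beta_X<\infty$, $A>n+\beta_X$ and $\psi^+f\in X$. Then
\begin{equation}\label{growth}
\sup_{k\ge0}2^{-kA}\sup_K|\psi_k*f|<\infty\quad\text{for every compact set }K,
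\end{equation}
and $\|\psi^*_Df\|_X\ls\|\psi^+f\|_X$ for every $D>0$.
\end{proposition}

\begin{proof}
Let $g=\psi^+f$. If $P\in\dq_k$ lies in $U\in\dq_0$, then
$2^{-kn}(\inf_Pg)\chi_U\le M_kg$, so
$\inf_Pg\le2^{kn}\|M_k\|\,\|g\|_X/\|\chi_U\|_X$. Thus $E_kg=O(2^{kA})$ on every
compact set.

Fix $K$. As $f$ has finite order near $K+W(0,7b)$, the hypothesis of Lemma
\ref{lem:mean} holds for all $x\in K$ and $j\ge0$ with some exponent $A'\ge A$,
depending on $f$ and $K$. The lemma, with $A'$ in place of $A$, gives
$|\psi_j*f|\le C(f,K)2^{jA}$ on $K$. This is \eqref{growth}.

We may now apply Lemma \ref{lem:mean} with the exponent $A$ itself, at every point
of $W(x,D2^{-j})$. The supremum of $E_{k+m}g$ over $W(x,(D+6b)2^{-j})$ is at most
$2^{(k+m)n}$ times its integral over $W(x,(D+6b+1)2^{-j})$. By \eqref{win}, with
$l=k-j$,
$$\psi^*_Df\ls\sum_{l\ge0}2^{-l(A-n)}S^{m'}M_{l+m}g$$
for some $m'$ independent of $f$. Lemma \ref{lem:beta} finishes the proof.
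\end{proof}

\begin{theorem}\label{thm:max}
Let $N>\beta_X$ and $R,D>0$. Then, for all $f\in\cd'$,
$$\|\psi^+f\|_X\sim\|\psi^*_Df\|_X\sim\|\cg_{N,R}f\|_X\sim
\|\widetilde\cg_{N,R}f\|_X .$$
\end{theorem}

\begin{proof}
Let $\varphi\in\cd_{N,R}$, $2^{-j-1}<t\le2^{-j}$ and $|y-x|<t$. Take $L=N$ in
Lemma \ref{lem:rep}. Then $|\varphi_{(t)}*\eta_j|\ls2^{jn}$ and, by Taylor's
formula, $|\varphi_{(t)}*\kappa_k|\ls2^{jn}2^{-(k-j)N}$ for $k>j$. These kernels
are supported in $W(0,(R+2b)2^{-j})$, and $|\psi_k*f|\le E_k(\psi_1^*f)$. Hence
\eqref{rep} and \eqref{win} give
$$|\varphi_{(t)}*f(y)|\ls\sum_{l\ge0}2^{-lN}2^{jn}
\int_{W(x,(R+2b+1)2^{-j})}E_{j+l}(\psi^*_1f)
\ls\sum_{l\ge0}2^{-lN}S^mM_l(\psi_1^*f)(x).$$
By Lemma \ref{lem:beta} and Proposition \ref{prop:nt},
$\|\widetilde\cg_{N,R}f\|_X\ls\|\psi^+f\|_X$.

This holds for all $\psi$ and $R$. Choose $\varphi\in\cd_{N,R}$ with
$\int\varphi\ne0$, and $R'$ so large that $\psi^+f\ls\cg_{N,R'}f$. Then
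$\|\psi^+f\|_X\ls\|\varphi^+f\|_X\le\|\cg_{N,R}f\|_X$. The remaining inequalities
are trivial or contained in Proposition \ref{prop:nt}.
\end{proof}

\section{Atomic decompositions of $h_{X,N}$}\label{s4}

In this section we prove the sufficiency of our conditions for the atomic
characterization. No vector-valued inequality is needed, because the estimate in
Proposition \ref{prop:rec} is pointwise.

\begin{definition}
Let $q\in(1,\infty]$ and $s\in\zz_+$. A \emph{$(q,s)$-atom} on a cube $Q$ with
$\ell(Q)\le1$ is a function $a$ that vanishes off $Q$ and satisfies
$\|a\|_q\le|Q|^{1/q}$ and, if $\ell(Q)<1$, also $\int a(x)x^\gamma\,dx=0$ for
$|\gamma|\le s$. The space $h^{q,s}_X$ consists of the sums
$f=\sum_\mu\lambda_\mu a_\mu$, convergent in $\cd'$, where $\lambda_\mu\ge0$,
$a_\mu$ is a $(q,s)$-atom on $Q_\mu$, and $\sum_\mu\lambda_\mu\chi_{Q_\mu}\in X$.
Its quasi-norm is the infimum of $\|\sum_\mu\lambda_\mu\chi_{Q_\mu}\|_X$ over all
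such representations.
\end{definition}

\begin{proposition}\label{prop:rec}
Let $a_\mu$ be $(\infty,s)$-atoms on $Q_\mu$,
$h=\sum_\mu\lambda_\mu\chi_{Q_\mu}$ and $\sigma=\min\{N,s+1\}$. There is $m=m(n)$
such that, for all $\varphi\in\cd_N$, $t\in(0,1]$ and $x\in\rn$,
$$\sum_\mu\lambda_\mu|\varphi_{(t)}*a_\mu(x)|\ls
\sum_{l\ge0}2^{-l\sigma}S^mM_{l+1}h(x).$$
If $\sigma>\beta_X$, the right-hand side has quasi-norm at most $C\|h\|_X$.
\end{proposition}

\begin{proof}
Let $R=2^{3(10+n)}$ and $2^{-j-1}<t\le2^{-j}$. Only the cubes $Q_\mu$ meeting
$W(x,R2^{-j})$ contribute. For such a cube, let $k=k(\mu)$ be the least integer
$k\ge j$ with $\ell(Q_\mu)\ge2^{-k}$. Up to a null set, $Q_\mu$ contains a cube
$P_\mu\in\dq_{k+1}$ lying in $W=W(x,(R+1)2^{-j})$. Moreover,
$$|\varphi_{(t)}*a_\mu(x)|\ls2^{-(k-j)\sigma}2^{jn}|P_\mu|.$$
For $k=j$ this follows from $|a_\mu|\le1$. For $k>j$ we have
$\ell(Q_\mu)<2^{1-k}\le1$, and it follows from the moment conditions and Taylor's
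formula. Now $\sum_{k(\mu)=k}\lambda_\mu\chi_{P_\mu}\le E_{k+1}h$, so the sum in
question is at most
$C\sum_{k\ge j}2^{-(k-j)\sigma}2^{jn}\int_WE_{k+1}h$. Apply \eqref{win} and Lemma
\ref{lem:beta}.
\end{proof}

Unbounded atoms are reduced to bounded ones by a classical argument; compare
\cite{CW}.

\begin{lemma}\label{lem:CZ}
Let $\ell(Q)\le1$, and let $a$ vanish off $Q$, satisfy $\av{|a|}Q\le1$ and, if
$\ell(Q)<1$, have vanishing moments up to order $s$. Let $\cf_0=\{Q\}$. For
$i\ge1$, let $\cf_i$ consist of the maximal dyadic subcubes $P$ of $Q$ with
$\av{|a|}P>2^i$. Then
$$a=C(n,s)\sum_{i\ge0}2^i\sum_{P\in\cf_i}a_{i,P},$$
where $a_{i,P}$ is an $(\infty,s)$-atom on $P$ and the iterated series converges
in $L^1$.
\end{lemma}

\begin{proof}
Let $\pi_Pa$ be the polynomial of degree at most $s$ that has the same moments on
$P$ as $a$, up to order $s$. Then $|\pi_Pa|\ls\av{|a|}P$ on $P$. For $i\ge1$, let
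$U_i=\bigcup_{P\in\cf_i}P$ and
$g_i=a\chi_{Q\setminus U_i}+\sum_{P\in\cf_i}(\pi_Pa)\chi_P$. By maximality,
$|g_i|\ls2^i$. Also $\|a-g_i\|_1\ls\int_{U_i}|a|\to0$. Hence
$a=g_1+\sum_{i\ge1}\sum_{P\in\cf_i}(g_{i+1}-g_i)\chi_P$. Here $g_1$ has the same
moments as $a$, and the other terms have vanishing moments, up to order $s$.
\end{proof}

\begin{proposition}\label{prop:dec}
Let $N>\beta_X$ and $s\in\zz_+$. Every $f\in h_{X,N}$ is a sum
$\sum_\mu\lambda_\mu a_\mu$ in $\cd'$, where $a_\mu$ is an $(\infty,s)$-atom on
$Q_\mu$, the family $(\lambda_\mu,Q_\mu)$ is $K$-lacunary with $K=K(n)$, and
$\|\sup_\mu\lambda_\mu\chi_{Q_\mu}\|_X\ls\|f\|_{h_{X,N}}$.
\end{proposition}

\begin{proof}
Let $\Omega\subset\rn$ be open, and let $d$ be the distance to its complement in
the maximum norm, with $d=\infty$ if $\Omega=\rn$. We use Whitney's construction
\cite[Chapter VI]{St} with the cubes $Q=4P$, where $P$ is a maximal dyadic cube
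such that $\ell(P)\le1/8$ and $16P\subset\Omega$. These cubes lie in $\Omega$ and
have bounded overlap, and $\min\{1,d\}\le c_n\ell(Q)$ on $Q$ for some $c_n\ge1$.
There are smooth functions $\zeta_Q\ge0$, supported in $\frac12Q$, with
$\sum_Q\zeta_Q=\chi_\Omega$ and $|\nabla\zeta_Q|\ls1/\ell(Q)$.

Take $\psi$ as in Section \ref{s3} with $b=1/(8c_n)$. Fix $A>n+\beta_X$, and apply
Lemma \ref{lem:rep} with $L>\max\{s,A\}$. Let $G=\psi^*_2f$, so that
$\|G\|_X\ls\|f\|_{h_{X,N}}$ by Theorem \ref{thm:max}. For $i\in\zz$, let $d_i$ and
$\mathcal W_i$ be the distance function and the family of cubes of the open set
$\Omega_i=\{G>2^i\}$. Then
\begin{equation}\label{small}
|\psi_k*f(y)|\le2^{i+1}\quad\text{if }k\ge0\text{ and }d_{i+1}(y)\le2^{-k}.
\end{equation}
Put $T_{i,k}=\{y:d_{i+1}(y)\le2^{-k}<d_i(y)\}\subset\Omega_i$. For fixed $k$, these
sets are disjoint. They cover $\{\psi_k*f\ne0\}$, because $G\ge|\psi_k*f(y)|$ on
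$W(y,2^{-k})$ and $G<\infty$ almost everywhere. For $Q\in\mathcal W_i$, define
$$A_{i,Q}=\sum_{k\ge1}\kappa_k*\big(\zeta_Q\chi_{T_{i,k}}\,\psi_k*f\big).$$
For $\varphi\in\cd$, the functions $\kappa_k(-\cdot)*\varphi$ are $O(2^{-kL})$ and
are supported in a fixed compact set. By \eqref{growth}, the series over $i$, $Q$
and $k$ therefore converges absolutely when tested against $\varphi$. So
\eqref{rep} gives
$$f=\sum_{U\in\dq_0}(\eta*\psi*f)\chi_U+\sum_{i\in\zz}
\sum_{Q\in\mathcal W_i}A_{i,Q}.$$
The terms of the first sum are bounded by $C\inf_UG$. It remains to show that
$2^{-i}A_{i,Q}$ is a bounded multiple of an $(\infty,s)$-atom on $Q$.

The $k$th term of $A_{i,Q}$ vanishes unless $2^{-k}\le c_n\ell(Q)$. Let $k_Q\ge1$
be the first index with this property. By the choice of $b$, all the terms are
supported in $Q$, and they have vanishing moments up to order $s$. Thus it suffices
to bound the partial sums of $A_{i,Q}$ by $C2^i$.

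Fix $x$, and let $v_k=\kappa_k*(\chi_{T_{i,k}}\psi_k*f)(x)$. By \eqref{small},
$|v_k|\ls2^i$, and the $k$th term of $A_{i,Q}$ at $x$ equals
$\zeta_Q(x)v_k+O(2^i2^{-k}/\ell(Q))$. The errors sum to $O(2^i)$ over $k\ge k_Q$.
Note that $\kappa_k$ and $\eta_k$ are supported in $W(0,2^{-k-1})$. Hence $v_k=0$
if $d_{i+1}(x)>2^{1-k}$ or $d_i(x)\le2^{-k-1}$. Apart from at most four, the other
indices satisfy
$$d_{i+1}(x)\le2^{-k-1}\quad\text{and}\quad d_i(x)>2^{1-k}.$$
The indices satisfying these two inequalities form an interval. For them,
$W(x,2^{-k-1})\subset T_{i,k}$ and so $v_k=\kappa_k*\psi_k*f(x)$. The sum of $v_k$
over a subinterval $[k_1,k_2]$ therefore telescopes to
$$\eta_{k_2}*\psi_{k_2}*f(x)-\eta_{k_1-1}*\psi_{k_1-1}*f(x).$$
Both terms are $O(2^i)$ by \eqref{small}. This proves the required bound.
\end{proof}

\begin{theorem}\label{thm:at}
Suppose that $\min\{N,s+1\}>\beta_X$, and that $q=\infty$ or $q\alpha_X>1$. Then
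$h^{q,s}_X=h_{X,N}$ with equivalent quasi-norms.
\end{theorem}

\begin{proof}
Proposition \ref{prop:dec} and \eqref{lac} give
$h_{X,N}\subset h^{\infty,s}_X\subset h^{q,s}_X$. For $q=\infty$, the converse is
Proposition \ref{prop:rec}. Let $q<\infty$ and $f=\sum_\mu\lambda_\mu a_\mu$ with
$(q,s)$-atoms. Decompose each $a_\mu$ by Lemma \ref{lem:CZ}, and let $U_{\mu,i}$
be the union of its cubes in $\cf_i$. H\"older's inequality gives
$|U_{\mu,i}|\le2^{-iq}|Q_\mu|$. Choose $a>1/q$ with $\tau(\delta)\ls\delta^a$.
Proposition \ref{prop:rec}, applied to all the resulting bounded atoms, and
\eqref{AR} give
$$\|\cg_Nf\|_X^\nu\ls\Big\|\sum_{i\ge0}2^i\sum_\mu\lambda_\mu
\chi_{U_{\mu,i}}\Big\|_X^\nu\ls\sum_{i\ge0}2^{i(1-qa)\nu}
\Big\|\sum_\mu\lambda_\mu\chi_{Q_\mu}\Big\|_X^\nu .$$
The last series converges.
\end{proof}

\section{Necessity of the conditions}\label{s5}

We now prove the converses of Theorems \ref{thm:max} and \ref{thm:at}. For
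$N\in\nn$ and $s\in\zz_+$, we say that $X$ has \emph{property $(H_{s,N})$} if
$$\Big\|\cg_N\Big(\sum_P\lambda_Pa_P\Big)\Big\|_X\le
C\Big\|\sum_P\lambda_P\chi_P\Big\|_X$$
for all finite $2$-lacunary families $(\lambda_P,P)$ with $P\in\dq$, and all
$(\infty,s)$-atoms $a_P$ on $P$.

Two tools will be used. First, let $f\in L^1_\loc$ and $j\in\zz_+$. If
$\phi\in W^{N,\infty}(\rn)$ is supported in $W(x,5\cdot2^{-j})$ and
$\|\partial^\gamma\phi\|_\infty\le2^{j|\gamma|}$ for $|\gamma|\le N$, then
mollifying $\phi$ shows that
\begin{equation}\label{test}
2^{jn}\Big|\int f\phi\Big|\le\cg_Nf(x).
\end{equation}

Second, we need an orthogonal system of atoms. Let $L=N+n+s$, and choose $c\in\nn$
with $2^c\ge N+L+2$. Let $B$ be the convolution of $N+1$ copies of $\chi_{[0,1]}$,
and let $w$ be the multiple of
$$t\mapsto\sum_{i=0}^{L+1}(-1)^i\binom{L+1}iB(2^ct-i)$$
with $\|w\|_\infty=1$, taken real. The function $w$ is of class $C^{N-1}$, is
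supported in $[0,1]$, and has vanishing moments up to order $L$. On each dyadic
interval of length $2^{-c}$ it is a polynomial of degree at most $N$. For a dyadic
interval $I=[t_0,t_0+|I|)$, write $w_I(t)=w((t-t_0)/|I|)$. If $I\ne I'$ and their
generations are congruent modulo $c$, then $\int w_Iw_{I'}=0$. Indeed, either the
intervals are disjoint, or one function is a polynomial of degree at most $N$ on
the support of the other.

Fix $v\in C_c^\infty((0,1)^{n-1})$ with $0\le v\le1$ and $v\not\equiv0$. For
$P=I_P\times P'\in\dq$, let $v_{P'}$ be the copy of $v$ rescaled to $P'$, and put
$$z_P(x)=w_{I_P}(x_1)\,v_{P'}(x_2,\dots,x_n).$$
When $n=1$, all factors in the variables $x_2,\dots,x_n$ are omitted. Each $z_P$ is
an $(\infty,L)$-atom on $P$. Distinct $z_P$ are orthogonal if their generations are
congruent modulo $c$.

\begin{lemma}\label{lem:doub}
The index $\beta_X$ is finite under either of the following assumptions.
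\begin{enumerate}
\item[(a)] $X$ has property $(H_{s,N})$.
\item[(b)] For some $\psi\in\cd$ supported in $W(0,1)$, we have
$\|\cg_Nf\|_X\ls\|\psi^+f\|_X$ for all bounded $f$ with compact support.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (b), take $s=0$ in the construction above. By Lemma \ref{lem:beta} and the
Fatou property, it suffices to show that
\begin{equation}\label{doub}
\Big\|\sup_{P\in\cf}\lambda_P\chi_{3P}\Big\|_X\ls\|h\|_X,\qquad
h=\sup_{P\in\cf}\lambda_P\chi_P,
\end{equation}
for finite $\cf\subset\dq$ and $\lambda_P\in2^\zz$. Splitting $\cf$ into $c$ parts,
we may assume that all its generations are congruent modulo $c$. Discarding
superfluous cubes, we may also assume that $P\subsetneq P_1$ implies
$\lambda_P>\lambda_{P_1}$. The family is then $1$-lacunary, and
$\sum_P\lambda_P\chi_P\le2h$.

Let $m\ge2$. For $P\in\cf$, choose $\widetilde P\in\dq_m(P)$ with a vertex at the
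center of $P$. Put $f=\sum_P\lambda_Pz_{\widetilde P}$ and
$$V(x)=\sup\big\{\lambda_P(2^j\ell(P))^{n+N}:\ j\in\zz_+,\ P\in\cf,\
P\subset W(x,5\cdot2^{-j})\big\},$$
with $\sup\emptyset=0$. The function $V$ is bounded and has bounded support, so
$V\in X$. Also $V\ge\lambda_P\chi_{3P}$ for all $P\in\cf$. We apply \eqref{test}
to a fixed small multiple of $(2^j\ell(\widetilde P))^Nz_{\widetilde P}$. By
orthogonality,
\begin{equation}\label{low}
2^{-m(n+N)}V\ls\cg_Nf.
\end{equation}
Here and below, the constants do not depend on $m$. In case (a), take $m=2$; then
\eqref{low} gives \eqref{doub}.

In case (b), we estimate $\psi_j*z_{\widetilde P}(x)$. It is $O(1)$ if $x\in P$. If
$x\notin P$, it vanishes unless $\ell(P)\le4\cdot2^{-j}$ and
$P\subset W(x,5\cdot2^{-j})$, and it is $O((2^j\ell(\widetilde P))^{n+L+1})$ by the
moment conditions. Therefore
$$|\psi_j*f(x)|\ls h(x)+2^{-m(n+L+1)}V(x)
\sum_{P\in\dq,\ P\subset W(x,5\cdot2^{-j})}(2^j\ell(P))^{L+1-N}.$$
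The last sum is $O(1)$, because $L+1-N>n$. Now (b) and \eqref{low} give
$$\|V\|_X\ls2^{m(n+N)}\|h\|_X+2^{-m(L+1-N)}\|V\|_X.$$
For a large fixed $m$ the last term can be absorbed, and \eqref{doub} follows.
\end{proof}

To obtain the strict inequality $N>\beta_X$, we let one test function act on $J$
scales at once. A suitable choice of phases makes its $N$th derivatives of size
$\sqrt J$ instead of $J$. This is the classical device that keeps the Riesz
products $\prod_k(1+ia_k\cos n_kt)$ bounded when $\sum_ka_k^2<\infty$.

\begin{proposition}\label{prop:N}
Property $(H_{s,N})$ implies $N>\beta_X$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:doub} and \ref{lem:beta}, $S$ and all $M_k$ are bounded. Let $h$
be a binary step function with $c$-increments $\lambda_P$. For $Q\in\dq_j$ and
$cl\ge j$, write
$$e_l=e_l(Q)=2^{-(cl-j)N}\av{E_{cl}h}Q .$$

\emph{Step 1.} We claim that for every $J\in\nn$ there is a function $f_J$ such
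that $\|\cg_Nf_J\|_X\ls\|h\|_X$ and
\begin{equation}\label{block}
\sum_{l=iJ+1}^{iJ+J}\big(e_l-2^{-cN}e_{l-1}\big)\ls\sqrt J\,\cg_Nf_J(x)
\qquad(x\in Q\in\dq_j,\ ciJ\ge j).
\end{equation}
Here $i\in\zz_+$, and the constants do not depend on $J$.

Let $\mathscr I_l$ be the set of dyadic intervals of length $2^{-cl}$. For each
block $\{iJ+1,\dots,iJ+J\}$, we choose unimodular numbers $\varepsilon_I$,
$I\in\mathscr I_l$, by induction on $l$. Put $u_{iJ}=0$ and
$$u_l=u_{l-1}+\sum_{I\in\mathscr I_l}\varepsilon_I\,(w^{(N)})_I .$$
Since $w^{(N)}$ is constant on dyadic intervals of length $2^{-c}$, the function
$u_{l-1}$ is constant on each $I\in\mathscr I_l$. Choose $\varepsilon_I$ with
$\operatorname{Re}(\varepsilon_I\overline{u_{l-1}})=0$ on $I$. As $w$ is real,
$|u_l|^2\le|u_{l-1}|^2+\|w^{(N)}\|_\infty^2$, and so $|u_{iJ+J}|\ls\sqrt J$. For
$I\in\mathscr I_0$, let $\varepsilon_I=1$. Define
$$f_J=\sum_P\overline{\varepsilon_{I_P}}\,\lambda_Pz_P .$$
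Property $(H_{s,N})$ gives $\|\cg_Nf_J\|_X\ls\|h\|_X$.

Let $Q=I_Q\times Q'\in\dq_j$ and $ciJ\ge j$, and put
$$\Psi=\sum_{l=iJ+1}^{iJ+J}2^{-(cl-j)N}
\sum_{I\in\mathscr I_l,\ I\subset I_Q}\varepsilon_Iw_I .$$
Then $\Psi\in C^{N-1}$ vanishes off $I_Q$, and
$\Psi^{(N)}=2^{jN}u_{iJ+J}\chi_{I_Q}$. Integrating, we get
$|\Psi^{(r)}|\ls\sqrt J\,2^{jr}$ for $0\le r\le N$. Let $Y\ge0$ be a smooth
function that equals $1$ on $Q'$, is supported in $2Q'$, and satisfies
$|\partial^\gamma Y|\ls2^{j|\gamma|}$. Put $\phi(y)=\Psi(y_1)Y(y_2,\dots,y_n)$.

By the orthogonality of the $w_I$, a cube $P\in\dq_{cl}$ contributes to
$\int f_J\phi$ only if $l$ is in the block and $I_P\subset I_Q$. Its contribution
is then $2^{-(cl-j)N}\lambda_P\|w_{I_P}\|_2^2\int v_{P'}Y\ge0$. Keeping only the
cubes $P\subset Q$, we obtain
$$2^{jn}\int f_J\phi\gtrsim\sum_{l=iJ+1}^{iJ+J}2^{-(cl-j)N}
\av{E_{cl}h-E_{c(l-1)}h}Q .$$
The right-hand side is the left-hand side of \eqref{block}. So \eqref{test} proves
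the claim.

\emph{Step 2.} Let $\ch g=\sup_{k\ge0}2^{-kN}M_kg$. For $J=1$, \eqref{block} reads
$e_l\le2^{-cN}e_{l-1}+C\cg_Nf_1(x)$ for $l>l_0=\lceil j/c\rceil$. Also
$e_{l_0}\le M_ch(x)$. As $N\ge1$, it follows that
$\sup_{l\ge l_0}e_l\ls\cg_Nf_1(x)+M_ch(x)$. For $k\ge0$ and
$l=\lceil(j+k)/c\rceil$, we have $2^{-kN}\av{E_{j+k}h}Q\le2^{cN}e_l$. Hence
$\ch h\ls\cg_Nf_1+M_ch$. Passing to binary majorants, we conclude that
$\|\ch g\|_X\ls\|g\|_X$ for all step functions $g$.

\emph{Step 3.} Let $g$ be a step function. Then so is $\ch g$, and we take a binary
$h$ with $\ch g\le h\le2\ch g$. Let $K=2cJ$, $x\in Q\in\dq_j$ and
$i=\lceil j/(cJ)\rceil$. For $l$ in the $i$th block, $k=cl-j$ lies in $[0,K]$.
Since $h\ge2^{-(K-k)N}M_{K-k}g$, inequality \eqref{sub} gives
$$e_l\ge2^{-KN}\av{E_{j+K}g}Q .$$
On the other hand, \eqref{block} gives
$$(1-2^{-cN})\sum_{l=iJ+1}^{iJ+J}e_l\le C\sqrt J\,\cg_Nf_J(x)+e_{iJ},$$
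and $e_{iJ}\le\ch h(x)$. Thus $J2^{-KN}M_Kg\ls\sqrt J\,\cg_Nf_J+\ch h$. By Steps 1
and 2,
$$\|M_K\|\ls J^{-1/2}2^{KN}.$$
For large $J$ we get $\|M_K\|<2^{KN}$, and Lemma \ref{lem:beta} gives $\beta_X<N$.
\end{proof}

\begin{proposition}\label{prop:s}
Property $(H_{s,N})$ implies $s+1>\beta_X$.
\end{proposition}

\begin{proof}
Again $S$ is bounded. Let $\sigma=s+1$, and define
$$Tg=\sup_{j\ge0}\sup_{Q\in\dq_j}\chi_Q\sum_{k\ge0}2^{-k\sigma}
\av{E_{j+k}g}Q .$$
This operator maps step functions to step functions. We have
$Tg\ge2^{-l\sigma}M_lg$ for all $l$. By \eqref{sub}, each of the terms
$k=0,\dots,K$ in the sum defining $T(Tg)$ is therefore at least
$2^{-K\sigma}\av{E_{j+K}g}Q$. Hence
$$T(Tg)\ge(K+1)2^{-K\sigma}M_Kg .$$
If $T$ is bounded on step functions, then $\|M_K\|<2^{K\sigma}$ for large $K$, and
so $\beta_X<\sigma$. Thus it suffices to prove that $\|Th\|_X\ls\|h\|_X$ for binary
$h$.

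Let $\lambda_P$ be the $1$-increments of $h$. Fix a nonzero
$\phi\in C_c^\infty((0,1)^n)$ with $\phi\ge0$, let $\phi_P$ be its copy rescaled to
$P$, and put
$$F=\sum_P\lambda_P\,\ell(P)^\sigma\phi_P .$$
For $|\gamma|=\sigma$, the function
$\partial^\gamma F=\sum_P\lambda_P(\partial^\gamma\phi)_P$ is a fixed multiple of a
sum as in $(H_{s,N})$. So $G=\sum_{|\gamma|=\sigma}\cg_N(\partial^\gamma F)$
satisfies $\|G\|_X\ls\|h\|_X$.

Fix $x\in Q\in\dq_j$. Take $\Theta\in\cd$ with $\Theta\ge0$, equal to $1$ on
$W(0,1)$ and supported in $W(0,2)$. For smooth $u$, Taylor's formula gives
\begin{align*}
\mathcal R(u)&:=2^{j\sigma}\int\Theta(y)\Big[u(x+2^{-j}y)-\sum_{|\gamma|\le s}
\frac{\partial^\gamma u(x)}{\gamma!}(2^{-j}y)^\gamma\Big]dy\\
&\phantom{:}=\sum_{|\gamma|=\sigma}\frac\sigma{\gamma!}\int_0^1(1-t)^s
\int y^\gamma\Theta(y)\,\partial^\gamma u(x+t2^{-j}y)\,dy\,dt .
\end{align*}
The second expression shows that $|\mathcal R(F)|\ls G(x)$. Write $F=F_0+F_1$,
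where $F_0$ collects the cubes of generation at most $j$. The second expression and
\eqref{win} also give
$$|\mathcal R(F_0)|\ls\sup_{W(x,2^{1-j})}E_jh\le S^2h(x).$$
For $|\gamma|\le s$, we have $|\partial^\gamma F_1(x)|\ls
2^{-j(\sigma-|\gamma|)}h(x)$. Since $F_1\ge0$, the first expression for
$\mathcal R(F_1)$ now yields
$$\sum_{k\ge1}2^{-k\sigma}\av{E_{j+k}h-E_{j+k-1}h}Q\ls
2^{j\sigma}\int\Theta(y)F_1(x+2^{-j}y)\,dy\ls G(x)+S^2h(x)+h(x).$$
The left-hand side equals
$(1-2^{-\sigma})\sum_{k\ge0}2^{-k\sigma}\av{E_{j+k}h}Q-E_jh(x)$. Hence
$Th\ls G+S^2h+h$, as required.
\end{proof}

\begin{lemma}\label{lem:q}
Let $q\in(1,\infty)$. Suppose that
\begin{equation}\label{Wq}
\Big\|\sum_\mu\lambda_\mu b_\mu\Big\|_X\ls
\Big\|\sum_\mu\lambda_\mu\chi_{Q_\mu}\Big\|_X
\end{equation}
for all finite families of numbers $\lambda_\mu\ge0$, cubes with
$\ell(Q_\mu)\le1$, and bounded functions $b_\mu\ge0$ vanishing off $Q_\mu$ with
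$\|b_\mu\|_q\le|Q_\mu|^{1/q}$. Then $q\alpha_X>1$.
\end{lemma}

\begin{proof}
By the Fatou property, \eqref{Wq} extends to countable families. Write
$t_K=\tau(2^{-nK})$. Let $Z_\mu\subset Q_\mu$ and $|Z_\mu|\le2^{-nK}|Q_\mu|$. For
$0\le k<K$, consider the maximal dyadic subcubes $P$ of $Q_\mu$ with
$|Z_\mu\cap P|>2^{n(k-K)}|P|$. They satisfy $|Z_\mu\cap P|\le2^{n(k+1-K)}|P|$.
Their union $U_{\mu,k}$ contains almost all of $Z_\mu$, and
$|U_{\mu,k}|\le2^{-nk}|Q_\mu|$. Applying the definition of $\tau$ first to these
cubes and then to the $Q_\mu$, we get
\begin{equation}\label{tsub}
t_K\le t_{K-k-1}\,t_k\qquad(0\le k<K).
\end{equation}

Next, apply \eqref{Wq} to all these cubes $P$, for all $\mu$ and $k$, with the
coefficients $2^{nk/q}\lambda_\mu$ and the functions
$2^{n(K-k-1)/q}\chi_{Z_\mu\cap P}$. This gives
$$K2^{n(K-1)/q}\Big\|\sum_\mu\lambda_\mu\chi_{Z_\mu}\Big\|_X\ls
\Big\|\sum_\mu\lambda_\mu B_\mu\Big\|_X,\qquad
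B_\mu=\sum_{k=0}^{K-1}2^{nk/q}\chi_{U_{\mu,k}} .$$
As $B_\mu^q\ls\sum_k2^{nk}\chi_{U_{\mu,k}}$, we have
$\|B_\mu\|_q\ls K^{1/q}|Q_\mu|^{1/q}$. A second application of \eqref{Wq} gives
$t_K\ls K^{1/q-1}2^{-nK/q}$.

Since $q>1$, there are $K$ and $a>1/q$ with $t_K\le2^{-n(K+1)a}$. By \eqref{tsub},
$t_{m(K+1)}\le t_K^m$ for all $m\in\nn$. As $\tau$ is nondecreasing,
$\tau(\delta)\ls\delta^a$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be a ball quasi-Banach function space on $\rn$, and let $N\in\nn$,
$s\in\zz_+$ and $q\in(1,\infty]$.
\begin{enumerate}
\item[(i)] Let $\psi\in\cd$ be supported in $[-1,1]^n$, with $\int\psi\ne0$. Then
$\|\cg_Nf\|_X\sim\|\psi^+f\|_X$ for all $f\in\cd'$ if and only if $N>\beta_X$.
\item[(ii)] The spaces $h^{q,s}_X$ and $h_{X,N}$ coincide, with equivalent
quasi-norms, if and only if $\min\{N,s+1\}>\beta_X$ and either $q=\infty$ or
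$q\alpha_X>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorems \ref{thm:max} and \ref{thm:at}.

Assume the equivalence in (i). By Lemma \ref{lem:doub}(b), $\beta_X<\infty$. Choose
an integer $N'>\beta_X$. Since $\psi^+f\ls\cg_{N'}f$, Proposition \ref{prop:rec}
and the assumed equivalence give property $(H_{N'-1,N})$. Hence $N>\beta_X$ by
Proposition \ref{prop:N}.

Assume the coincidence in (ii). Then $(H_{s,N})$ holds, and Propositions
\ref{prop:N} and \ref{prop:s} give $\min\{N,s+1\}>\beta_X$. Let $q<\infty$, and
take a finite family as in Lemma \ref{lem:q}. Put
$b^\xi_\mu(x)=e^{i\xi x_1}b_\mu(x)$, and let $\pi_Q$ be as in the proof of Lemma
\ref{lem:CZ}. By the Riemann-Lebesgue lemma, we can fix $\xi$ so large that
$|\pi_{Q_\mu}b_\mu^\xi|\le1$ on $Q_\mu$ for all $\mu$. Then
$a_\mu=\frac12(b^\xi_\mu-\pi_{Q_\mu}b^\xi_\mu)\chi_{Q_\mu}$ is a $(q,s)$-atom, and
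$f=\sum_\mu\lambda_\mu a_\mu$ satisfies
$$\sum_\mu\lambda_\mu b_\mu\le2|f|+\sum_\mu\lambda_\mu\chi_{Q_\mu}.$$
Since $|f|\ls\cg_Nf$ almost everywhere, \eqref{Wq} follows. Lemma \ref{lem:q} gives
$q\alpha_X>1$.
\end{proof}

\begin{remark}
(i) Up to normalization, our atomic quasi-norm is that of
\cite[Corollary 4.3]{CT}, with cubes of sidelength at most $1$. The vector-valued
inequality assumed there implies $\beta_X<\infty$, by Remark \ref{rem:M}. The
assumption on the associate space implies \eqref{Wq} for the exponent $q_0$ of
\cite[Lemma 2.8]{CT}, and hence $q_0\alpha_X>1$. Theorem \ref{main} needs neither
assumption, nor the absolute continuity of the quasi-norm.

(ii) In \cite{SHYY,INNS}, coefficients are measured by
$(\sum_\mu\lambda_\mu^r\chi_{Q_\mu})^{1/r}$ with some $r\in(0,1]$. The
decomposition in Proposition \ref{prop:dec} is lacunary, and $(H_{s,N})$ involves
only lacunary families. By \eqref{lac}, Theorem \ref{thm:at} therefore holds for
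all these quasi-norms, and so does Theorem \ref{main}(ii) when $q=\infty$.
\end{remark}

\section{Applications to weighted local Orlicz-Hardy spaces}\label{s6}

In this section we return to the spaces of \cite{YY}. Let $\omega$ be locally
integrable and positive almost everywhere. Let $\Phi$ be continuous, strictly
increasing and concave on $[0,\infty)$, with $\Phi(0)=0$. Recall that $\Phi$ has
lower (upper) type $p$ if $\Phi(ut)\le Cu^p\Phi(t)$ for all $t>0$ and all $u\le1$
($u\ge1$). We assume that $\Phi$ has some positive lower type. Let $p^-_\Phi$ be
the supremum of its lower types and $p^+_\Phi$ the infimum of its upper types, so
that $0<p_\Phi^-\le p_\Phi^+\le1$. Every $\Phi$ considered in \cite{YY} is of this
kind, and $p_\Phi\le p^-_\Phi$.

We take $X=L^\Phi_\omega(\rn)$, the ball quasi-Banach function space with
$$\|g\|_X=\inf\Big\{\lambda>0:\int\Phi(|g|/\lambda)\,\omega\,dx\le1\Big\}.$$
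Then $h_{X,N}=h^\Phi_{\omega,N}(\rn)$. Note that $\Phi$ is subadditive. If $p$ is a
positive lower type and $K\ge1$, then $\int\Phi(|g|)\omega\le K$ implies
$\|g\|_X\ls K^{1/p}$. Moreover, summing a geometric series shows that a lacunary
family satisfies
\begin{equation}\label{lacPhi}
\sum_\mu\omega(Q_\mu)\Phi(\lambda_\mu)\ls
\int\Phi\Big(\sup_\mu\lambda_\mu\chi_{Q_\mu}\Big)\omega\,dx .
\end{equation}

Let $d_\omega\in[n,\infty]$ be the infimum of all $d$ for which there is $C$ such
that
$$\omega(Q)\le C[\ell(Q)/\ell(P)]^d\omega(P)\quad\text{for all cubes }
P\subset Q\text{ with }\ell(Q)\le1 .$$
It is finite if and only if $\omega$ is \emph{locally doubling}, that is,
$\omega(2Q)\ls\omega(Q)$ for $\ell(Q)\le1$. For $q\in(1,\infty)$, the condition
$\omega\in A^\loc_q(\rn)$ is equivalent to
\begin{equation}\label{Aq}
\av{|g|}Q^q\ls\frac1{\omega(Q)}\int_Q|g|^q\omega\,dx\qquad(\ell(Q)\le1)
\end{equation}
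for all $g$, and $q_\omega$ is the infimum of such $q$. Taking $g=\chi_P$ gives
$d_\omega\le nq_\omega$.

\begin{proposition}\label{prop:orl}
For $X=L^\Phi_\omega(\rn)$, we have
$d_\omega/p_\Phi^+-n\le\beta_X\le d_\omega/p^-_\Phi-n$.
\end{proposition}

\begin{proof}
For the lower bound, let $\beta_X<b<\infty$, and let $p$ be an upper type of
$\Phi$. If $\ell(Q)\le1$ and $P\in\dq_k(Q)$, then $\cm_k\chi_P\ge2^{-kn}$ almost
everywhere on $Q$. So $\|\chi_Q\|_X\ls2^{k(n+b)}\|\chi_P\|_X$. Since
$\|\chi_Q\|_X=1/\Phi^{-1}(1/\omega(Q))$, this gives
$\omega(Q)\ls2^{k(n+b)p}\omega(P)$. Every subcube of $Q$ contains a dyadic subcube
of $Q$ of comparable size. Thus $d_\omega\le(n+b)p$.

For the upper bound, let $d_\omega<d<\infty$, and let $p\in(0,1]$ be a lower type
of $\Phi$. Let $h$ be a binary step function with $\|h\|_X\le1$ and $1$-increments
$\lambda_P$. By \eqref{lacPhi}, $\sum_P\omega(P)\Phi(\lambda_P)\ls1$. Since
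$Sh\le\sum_P\lambda_P\chi_{3P}$ and $\omega(3P)\ls\omega(P)$, the operator $S$ is
bounded. Denote by $P^{(l)}$ the dyadic ancestor of $P$ with sidelength
$2^l\ell(P)$. Then
$$M_kh\le h+\sum_{l=1}^k2^{-ln}\sum_{\ell(P)\le2^{-l}}\lambda_P\chi_{P^{(l)}}.$$
As $d/p\ge n$, it follows that
$$\int\Phi\big(2^{-k(d/p-n)}M_kh\big)\omega\,dx\le1+\sum_{l=1}^k
\sum_{\ell(P)\le2^{-l}}\omega(P^{(l)})\Phi(2^{-ld/p}\lambda_P)\ls k .$$
Hence $\|M_k\|\ls k^{1/p}2^{k(d/p-n)}$, and Lemma \ref{lem:beta} gives
$\beta_X\le d/p-n$.
\end{proof}

We recall the space $h^{\rho,q,s}_\omega(\rn)$ of \cite[Definition 3.5]{YY}, with
the normalizing factors moved into the coefficients. It consists of the sums
$\sum_\mu\lambda_\mu a_\mu$ in $\cd'$ of the following kind. The function $a_\mu$
is supported in a cube $Q_\mu$ of any size, satisfies
$\|a_\mu\|_{L^q_\omega}\le\omega(Q_\mu)^{1/q}$, and has vanishing moments up to
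order $s$ if $\ell(Q_\mu)<1$. If $\omega(\rn)<\infty$, one term with $Q_\mu=\rn$ is
allowed. The quasi-norm, which is required to be finite, is the infimum over all
representations of
$$\Lambda=\inf\Big\{\lambda>0:\sum_\mu\omega(Q_\mu)\Phi(\lambda_\mu/\lambda)
\le1\Big\}.$$

\begin{theorem}\label{thm:orl}
Let $N\in\nn$, $s\in\zz_+$ and $X=L^\Phi_\omega(\rn)$. Let either $q=\infty$, with
$\omega$ arbitrary, or $q\in(1,\infty)$ and $\omega\in A^\loc_q(\rn)$. Then
$h^{\rho,q,s}_\omega(\rn)=h^\Phi_{\omega,N}(\rn)$, with equivalent quasi-norms, if
and only if $\min\{N,s+1\}>\beta_X$.
\end{theorem}

\begin{proof}
By \eqref{lacPhi}, lacunary families satisfy
$\Lambda\ls\|\sup_\mu\lambda_\mu\chi_{Q_\mu}\|_X$. So the coincidence of the spaces
implies $(H_{s,N})$, and Propositions \ref{prop:N} and \ref{prop:s} give the
necessity. If $\min\{N,s+1\}>\beta_X$, the same inequality and Proposition
\ref{prop:dec} give $h^\Phi_{\omega,N}(\rn)\subset h^{\rho,q,s}_\omega(\rn)$.

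For the reverse inclusion, let $f=\sum_\mu\lambda_\mu a_\mu$ with
$\sum_\mu\omega(Q_\mu)\Phi(\lambda_\mu)\le1$. Consider a term $\lambda a$ whose set
$Q$ is $\rn$ or a cube with $\ell(Q)>1$. Cover $Q$ by unit cubes $U\subset Q$ with
bounded overlap, and split $a$ into pieces $a_U$ with $|a_U|\le|a|\chi_U$. Each
$a_U$ is $r_U$ times an atom on $U$, where
$r_U=\|a\chi_U\|_{L^q_\omega}/\omega(U)^{1/q}$. If $q=\infty$, then $r_U\le1$. If
$q<\infty$, then $\Phi(\lambda r_U)\le(1+r_U^q)\Phi(\lambda)$. In both cases
$\sum_U\omega(U)\Phi(\lambda r_U)\ls\omega(Q)\Phi(\lambda)$.

Now consider a term $\lambda a$ with $\ell(Q)\le1$, when $q<\infty$. By \eqref{Aq},
Lemma \ref{lem:CZ} applies to a fixed multiple of $a$, and
$\sum_{P\in\cf_i}\omega(P)\ls2^{-iq}\omega(Q)$. Hence
$$\sum_{i\ge0}\sum_{P\in\cf_i}\omega(P)\Phi(2^i\lambda)\ls
\sum_{i\ge0}2^{i(1-q)}\omega(Q)\Phi(\lambda)\ls\omega(Q)\Phi(\lambda).$$

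We have thus written $f$ as an iterated sum of $(\infty,s)$-atoms, on cubes $P$ and
with coefficients $\lambda'$ such that $\sum\omega(P)\Phi(\lambda')\ls1$. By
subadditivity, $\|\sum\lambda'\chi_P\|_X\ls1$. Proposition \ref{prop:rec} gives
$\|\cg_Nf\|_X\ls1$.
\end{proof}

Combining Theorems \ref{main} and \ref{thm:orl} with Proposition \ref{prop:orl}, we
obtain the following.

\begin{corollary}\label{cor}
Let $\psi$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(i)] The following are equivalent: $\omega$ is locally doubling;
$\|\cg_Nf\|_{L^\Phi_\omega}\sim\|\psi^+f\|_{L^\Phi_\omega}$ on $\cd'$ for some $N$;
and $h^{\rho,\infty,s}_\omega(\rn)=h^\Phi_{\omega,N}(\rn)$, with equivalent
quasi-norms, for some $N$ and $s$.
\item[(ii)] Let $q$ be as in Theorem \ref{thm:orl}. Then
$h^{\rho,q,s}_\omega(\rn)=h^\Phi_{\omega,N}(\rn)$, with equivalent quasi-norms,
whenever
$$p^-_\Phi\,\big(n+\min\{N,s+1\}\big)>d_\omega .$$
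If $p^-_\Phi=p^+_\Phi$, this condition is also necessary.
\end{enumerate}
\end{corollary}

\begin{remark}
(i) Since $d_\omega\le nq_\omega$ and $p_\Phi\le p_\Phi^-$, Corollary \ref{cor}(ii)
contains \cite[Theorem 5.6]{YY}. For $\omega(x)=|x_1|^a$ with $a>0$, we have
$d_\omega=n+a$, while $nq_\omega=n+na$. This gives the example in the Introduction.

(ii) Local doubling is strictly weaker than $A^\loc_\infty(\rn)$. Let $n=1$. Let
$\mu$ give mass $1$ to each interval $[k,k+1)$, $k\in\zz$, and divide the mass of
each triadic interval among its thirds in the ratio $1:2:1$. This is a classical
example of a periodic singular doubling measure. Put $r(x)=(1+|x|)^{-1}$ and
$$\omega(x)=\frac{\mu([x-r(x),x+r(x)])}{2r(x)}.$$
Let $I$ be an interval with center $x$ and $|I|\le2$. If $|I|\ge r(x)$, then
$\omega(I)\sim\mu(I)$. Otherwise $\omega\sim\omega(x)$ on $2I$. So $\omega$ is
locally doubling. As $k\to\infty$, the measures $\omega(x+k)\,dx$ tend weakly to
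$\mu$. If $\omega$ were in $A^\loc_\infty(\mathbb R)$, the reverse H\"older
inequality would bound $\omega(\cdot+k)$ in some $L^{1+\varepsilon}(0,1)$, and
$\mu$ would be absolutely continuous.

(iii) Both bounds in Proposition \ref{prop:orl} can be attained when
$p^-_\Phi<p^+_\Phi$. Let $\Phi(t)=t^{1/2}+t$. For $\omega(x)=e^{-|x|}$, we have
$X=L^1_\omega$ and $\beta_X=0$. For $\omega=1$, we have $X=L^{1/2}\cap L^1$.
Testing $M_k$ on the union of many cubes of $\dq_k$, lying in distinct unit cubes,
gives $\beta_X=n$. In both cases $d_\omega=n$. So $\beta_X$ is not determined by
$d_\omega$ and $p^\pm_\Phi$ alone.

(iv) Theorem \ref{main} covers all $q\in(1,\infty]$ for atoms normalized by
Lebesgue measure. For atoms normalized in $L^q_\omega$ with $q<\infty$, Theorem
\ref{thm:orl} assumes $\omega\in A^\loc_q(\rn)$, as \cite{YY} does. We do not claim
that this assumption is necessary.
\end{remark}

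\begin{thebibliography}{99}

\bibitem{BCYY} F. Bu, Y. Chen, D. Yang and W. Yuan, \emph{Maximal function and
atomic characterizations of matrix-weighted Hardy spaces with their applications to
boundedness of Calder\'on-Zygmund operators}, arXiv:2501.18800.

\bibitem{Bui} H.-Q. Bui, \emph{Weighted Hardy spaces}, Math. Nachr. 103 (1981),
45--62.

\bibitem{Ca} A.-P. Calder\'on, \emph{An atomic decomposition of distributions in
parabolic $H^p$ spaces}, Adv. Math. 25 (1977), 216--225.

\bibitem{CT} X. Chen and J. Tan, \emph{Local Hardy spaces associated with ball
quasi-Banach function spaces and their dual spaces}, arXiv:2406.10841.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Extensions of Hardy spaces and their
use in analysis}, Bull. Amer. Math. Soc. 83 (1977), 569--645.

\bibitem{DKKP} S. Dekel, G. Kerkyacharian, G. Kyriazis and P. Petrushev, \emph{A
new proof of the atomic decomposition of Hardy spaces}, arXiv:1409.0419.

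\bibitem{Go} D. Goldberg, \emph{A local version of real Hardy spaces}, Duke Math.
J. 46 (1979), 27--42.

\bibitem{Gr} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, New
York, 2014.

\bibitem{INNS} M. Izuki, T. Nogayama, T. Noi and Y. Sawano, \emph{Weighted local
Hardy spaces with variable exponents}, arXiv:2206.05674.

\bibitem{LP} A. K. Lerner and C. P\'erez, \emph{A new characterization of the
Muckenhoupt $A_p$ weights through an extension of the Lorentz-Shimogaki theorem},
Indiana Univ. Math. J. 56 (2007), 2697--2722.

\bibitem{Mi} A. Miyachi, \emph{Weighted $H^p$ spaces on a domain and singular
integrals}, RIMS K\^oky\^uroku 1401.

\bibitem{Ry} V. S. Rychkov, \emph{Littlewood-Paley theory and function spaces with
$A^{\rm loc}_p$ weights}, Math. Nachr. 224 (2001), 145--180.

\bibitem{SHYY} Y. Sawano, K.-P. Ho, D. Yang and S. Yang, \emph{Hardy spaces for
ball quasi-Banach function spaces}, Dissertationes Math. 525 (2017), 1--102.

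\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties
of Functions}, Princeton Univ. Press, 1970.

\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy Spaces},
Lecture Notes in Math. 1381, Springer, Berlin, 1989.

\bibitem{Ta} L. Tang, \emph{Weighted local Hardy spaces and their applications},
Illinois J. Math. 56 (2012); arXiv:1004.5294.

\bibitem{WYY} F. Wang, D. Yang and S. Yang, \emph{Applications of Hardy spaces
associated with ball quasi-Banach function spaces}, Results Math. 75 (2020);
arXiv:1901.05600.

\bibitem{YY} D. Yang and S. Yang, \emph{Weighted local Orlicz-Hardy spaces with
applications to pseudo-differential operators}, Dissertationes Math. 478 (2011);
arXiv:1107.3266.

\bibitem{YY2} D. Yang and S. Yang, \emph{Local Hardy spaces of Musielak-Orlicz type
and their applications}, Sci. China Math. 55 (2012); arXiv:1108.2797.

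\end{thebibliography}

\end{document}
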